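\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\orb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting unlabelled graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{unlabelled graph} is an isomorphism class of graphs. We prove that, for every fixed $k$, the exact number of unlabelled $n$-vertex graphs of tree-width at most $k$ can be computed in time polynomial in $n$. This remains true if we count only the graphs with a given property expressible in counting monadic second-order logic, and these graphs can also be sampled uniformly.

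The main step is to show that a graph of bounded tree-width has, for every group of automorphisms, an invariant tree-decomposition of bounded adhesion whose parts consist of boundedly many orbits. For one lemma we adapt a corner argument that Carmesin and Gollin use to display the $k$-blocks of a graph.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Unlabelled graphs} are graphs considered up to isomorphism. P\'olya~\cite{Polya} and Otter~\cite{Otter} counted the unlabelled trees. Their recurrences can be evaluated in time polynomial in the number of vertices, and so they solve the problem in the sense of Wilf~\cite{Wilf}. Comparable results are known for outerplanar graphs~\cite{outerplanar}, series-parallel graphs~\cite{subcritical}, $k$-trees~\cite{ktrees} and chordal graphs of bounded tree-width~\cite{chordal}. All these classes have bounded tree-width, and each count relies on a decomposition that is special to the class.

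Recently Zou, Wang, Chang, Wang and Ku\v{z}elka~\cite{labelled} showed that the \emph{labelled} graphs of tree-width at most $k$ can be counted and sampled in polynomial time, also subject to monadic second-order conditions. The unlabelled problem has an extra difficulty. A decomposition used for counting has to respect automorphisms, and then it cannot have bounded width, even for a cycle. The invariant decompositions used in isomorphism testing~\cite{ES,LPPS} avoid this by first fixing some vertices, which discards symmetries that an exact count must take into account. To our knowledge, no polynomial-time algorithm for the unlabelled count was known for any $k\geq 3$.

We give such an algorithm for all $k$. Below, CMSO stands for counting monadic second-order logic.

\begin{introthm}\label{thm:count}
Let $k\in\mathbb N$ and let $\varphi$ be a CMSO sentence. The number of unlabelled $n$-vertex graphs that have tree-width at most $k$ and satisfy $\varphi$ can be computed in time polynomial in $n$. If there are any such graphs, then one of them can be generated uniformly at random in expected polynomial time.
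\end{introthm}

Behind this is a structural result. It says that bounded width can be replaced by a bounded number of orbits.

\begin{introthm}\label{thm:structure}
For every $k$ there is a $c$ with the following property. Let $G$ be a graph of tree-width at most $k$ and let $\Gamma\leq\Aut(G)$. Then $G$ has a $\Gamma$-invariant tree-decomposition of adhesion at most $c$ in which every part is a union of at most $2c$ orbits of the stabiliser of its node.
\end{introthm}

One lemma for Theorem~\ref{thm:structure} adapts a corner argument from Carmesin and Gollin~\cite{CG}. They call a block \emph{separable} if it is a part of a tree-decomposition of small adhesion, which happens just when all components left by its deletion have small neighbourhoods. The separations that cut off these components for different blocks may cross, but a bad crossing leaves a separation of smaller order in a corner. They therefore \emph{focus} on the separations of minimum order that split the current part, decompose along these, and repeat inside each new part.

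Our recursion resembles this scheme, but uses balanced separations. Those of minimum order do cross, as they do in a cycle. However, the corner argument still limits how many vertices of their separators can be adjacent to one component. So any union of these separators is separable, and we can repeat inside each component.

For Theorem~\ref{thm:count} we count graphs together with one automorphism. Under a cyclic group, a part with few orbits has only polynomially many possible shapes. As the decomposition is not unique, we count all choices of its first part and divide by their number. The degree of the resulting polynomial depends on $k$ and $\varphi$. We leave open whether it can be made an absolute constant, as it is in the labelled count of~\cite{labelled}.

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:constr} contains the two constructions we need and the proof of Theorem~\ref{thm:structure}. Theorem~\ref{thm:count} is proved in Section~\ref{sec:main}, which ends with two examples.

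\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and our terminology follows~\cite{Diestel}. We write $[s]$ for $\{1,\dots,s\}$, and $N(C)$ for the set of vertices outside $C$ that have a neighbour in $C$. Groups act on graphs by automorphisms, not necessarily faithfully. For a permutation $\tau$ and a set $R$, the union of the $\tau$-orbits that meet $R$ is denoted by $\orb{\tau}R$.

\subsection{Separations}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that no edge joins $A\sm B$ to $B\sm A$. Its \emph{separator} is $A\cap B$, its \emph{order} is $|A\cap B|$, and its \emph{inverse} is $(B,A)$.

\begin{remark}\label{rem:corner}
If $(A,B)$ and $(A',B')$ are separations, then so are the two opposite \emph{corners} $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$. The orders of these corners add up to $|A\cap B|+|A'\cap B'|$.
\end{remark}

\subsection{Tree-decompositions}
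The \emph{adhesion} of a tree-decomposition $(T,(P_t)_{t\in V(T)})$ is the largest size of a set $P_t\cap P_u$ with $tu\in E(T)$. The decomposition is \emph{$\Gamma$-invariant} if $\Gamma$ acts on $T$ so that $P_{\gamma t}=\gamma P_t$ for all $\gamma\in\Gamma$ and $t\in V(T)$. For $\Gamma=\Aut(G)$ it is then \emph{canonical} in the sense of~\cite{CG}.

\begin{lemma}\label{lem:basic}
Let $G$ have tree-width at most $k$.
\begin{enumerate}
\item[(i)] For every probability measure $\mu$ on $V(G)$ there is a separation $(A,B)$ of order at most $k+1$ with $\mu(A),\mu(B)\geq 1/3$.
\item[(ii)] $G$ has at most $k|G|$ edges and at most $2^k|G|$ non-empty cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
A tree-decomposition of width at most $k$ has a part $P$ such that all components of $G-P$ have measure at most $1/2$. These components can be divided into two groups of measure at most $2/3$ each. Adding $P$ to both groups gives (i). For (ii), order the vertices so that each has at most $k$ later neighbours.
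\end{proof}

The graphs of tree-width at most $k$ can be recognised in linear time~\cite{Bodlaender}, and they are characterised by finitely many excluded minors~\cite{GM20}.

\subsection{Types}
In CMSO we may quantify over vertices, edges and sets of these, and test the size of a set modulo a fixed integer. Containing a fixed minor can be expressed in CMSO. Hence so can having tree-width at most $k$.

Fix integers $c$ and $q$. A \emph{boundaried graph} is a graph $H$ together with an enumerated independent set of $s\leq c$ vertices. This set is its \emph{boundary}, and we identify it with $[s]$. The other vertices form its \emph{interior} $I(H)$. A \emph{marked graph} is a pair $(H,U)$ of a boundaried graph $H$ and a set $U\se I(H)$.

The \emph{type} of $(H,U)$ consists of $s$ and of the CMSO sentences true in $(H,U)$ whose quantifier depth and moduli are at most $q$. Here the boundary vertices are named by constants and $U$ is named by a predicate. We use the following form of Courcelle's theorem.

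\begin{theorem}[\cite{Courcelle}; see also~\cite{CE}]\label{thm:courcelle}
For fixed $c$ and $q$ the following hold.
\begin{enumerate}
\item[(i)] There are only finitely many types.
\item[(ii)] Let $(H,U)$ be a marked graph, let $D\se I(H)$, and let $M$ be an enumerated set of at most $c$ vertices with $N(D)\se M\se V(H)\sm D$. The edges that meet $D$ form a boundaried graph with interior $D$ and boundary $M$, which we mark by $U\cap D$. Replacing it by a marked graph of the same type does not change the type of $(H,U)$.
\item[(iii)] On any class of bounded tree-width, the type of a marked graph can be computed in polynomial time.
\end{enumerate}
\end{theorem}

\section{Construction methods}\label{sec:constr}

From now on $k$ is fixed. Put $\delta_{k+1}:=1/3$ and $\delta_{j-1}:=\delta_j^{k+2}/2$ for $j=k+1,\dots,1$, and let
\[
\delta:=\delta_0,\qquad b:=\big\lceil (k+2)^2\delta^{-(k+2)}\big\rceil,\qquad c:=\lceil b/\delta\rceil+b .
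\]
Note that $c\geq k+2$.

\subsection{Focusing on balanced separations of minimum order}
Let $G$ have tree-width at most $k$, and let $\mu$ be a probability measure on $V(G)$. A separation $(A,B)$ is \emph{$j$-balanced} if its order is at most $j$ and $\mu(A),\mu(B)\geq\delta_j$. The \emph{rank} of $\mu$ is the least $j$ for which there is a $j$-balanced separation. It is at most $k+1$, by Lemma~\ref{lem:basic}\,(i).

Let $\Scal_\mu$ be the set of $j$-balanced separations, where $j$ is the rank of $\mu$. This set is closed under taking inverses, and under all automorphisms of $G$ that preserve $\mu$.

The next lemma takes the place of the nestedness of the minimum-order separations in~\cite[Lemmas 4.5 and 4.6]{CG}. It is similar in spirit to Marx's bound on the number of important separators~\cite{Marx}.

\begin{lemma}\label{lem:focus}
Let $X$ be the union of the separators of a non-empty subset of $\Scal_\mu$. Then every component $C$ of $G-X$ satisfies $\mu(C)\leq 1-\delta$ and $|N(C)|\leq b$.
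\end{lemma}

\begin{proof}
Let $j$ be the rank of $\mu$. If $(A,B)\in\Scal_\mu$ has its separator in $X$, then $C$ lies in $A\sm B$ or in $B\sm A$. Thus $\mu(C)\leq 1-\delta_j\leq 1-\delta$.

Suppose that $|N(C)|>b$. Then $X\neq\emptyset$, and so $j\geq1$. For each $z\in N(C)$ choose $(A_z,B_z)\in\Scal_\mu$ with $z\in A_z\cap B_z$ and $C\se B_z\sm A_z$.

We first find $r:=k+2$ of the sets $A_z$ that have a large intersection. For a vertex $v$, let $p(v)$ be the proportion of the $z\in N(C)$ with $v\in A_z$. Then $\sum_v\mu(v)p(v)\geq\delta_j$. Choose $z_1,\dots,z_r\in N(C)$ independently and uniformly. By Jensen's inequality,
\[
\mathbb E\,\mu(A_{z_1}\cap\dots\cap A_{z_r})=\sum_v\mu(v)p(v)^r\geq\delta_j^r .
\]
The probability that two of the $z_i$ coincide is at most $r^2/(2b)\leq\delta_j^r/2$. Hence we can fix distinct $z_1,\dots,z_r$ with
\begin{equation}\label{eq:common}
\mu(A_{z_1}\cap\dots\cap A_{z_r})\geq\delta_j^r/2=\delta_{j-1}.
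\end{equation}

Let $U_i:=A_{z_1}\cup\dots\cup A_{z_i}$ and $W_i:=B_{z_1}\cap\dots\cap B_{z_i}$. We show by induction that the separation $(U_i,W_i)$ has order at most $j$. This holds for $i=1$. For $i>1$ consider the corner
\[
(U_{i-1}\cap A_{z_i},\ W_{i-1}\cup B_{z_i}).
\]
Its first side has measure at least $\delta_{j-1}$ by~\eqref{eq:common}, and its second side has measure at least $\delta_j\geq\delta_{j-1}$. Since no separation is $(j-1)$-balanced, its order is at least $j$. The opposite corner is $(U_i,W_i)$, and by Remark~\ref{rem:corner} this has order at most $j+j-j=j$.

Every $z_i$ lies in $U_r$. It also lies in $W_r$, because it has a neighbour in $C$, and $C\se B_{z_l}\sm A_{z_l}$ for all $l$. So $(U_r,W_r)$ has order at least $k+2>j$, a contradiction.
\end{proof}

\subsection{Isolating a few orbits}
To use Lemma~\ref{lem:focus} repeatedly, we must keep the neighbourhoods of the components from growing. As in the tree-width algorithm of Robertson and Seymour~\cite{GM13}, we do so by balancing the neighbourhood itself once it is large.

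\begin{lemma}\label{lem:split}
Let a group $\Gamma$ act on a graph $G$ of tree-width at most $k$, and let $S\subsetneq V(G)$ be $\Gamma$-invariant with $|S|\leq c$. Then there is a non-empty union $X\se V(G)\sm S$ of at most $k+1$ orbits such that every component of $G-(S\cup X)$ has at most $c$ neighbours.
\end{lemma}

\begin{proof}
Let $K$ be the vertex set of a component of $G-S$, let $\Delta\leq\Gamma$ be its stabiliser, and put $L:=N(K)\se S$. We first find a non-empty union $Y\se K$ of at most $k+1$ orbits of $\Delta$ such that every component of $G[K]-Y$ has at most $c$ neighbours in $G$.

\medskip\noindent\textbf{Case 1:} $|L|\leq b/\delta$.
Apply Lemma~\ref{lem:focus} to $G[K]$, the uniform measure $\mu$ on $K$, and the $\Delta$-orbit of one separation in $\Scal_\mu$. Let $Y$ be the resulting union of separators. It is non-empty, since $G[K]$ is connected and has measure $1$. Every component of $G[K]-Y$ has at most $b+|L|\leq c$ neighbours in $G$.

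\medskip\noindent\textbf{Case 2:} $|L|>b/\delta$.
Apply Lemma~\ref{lem:focus} to $G':=G[K\cup L]$, the uniform measure $\mu$ on $L$, and the $\Delta$-orbit of one separation in $\Scal_\mu$. Let $Y'$ be the resulting union of separators, and put $Y:=Y'\cap K$.

A component $C$ of $G[K]-Y$ lies in a component $C'$ of $G'-Y'$. Each neighbour of $C$ in $G$ either is a neighbour of $C'$ in $G'$ or lies in $C'\cap L$. Therefore
\[
|N(C)|\leq b+(1-\delta)|L|<|L|\leq c .
\]
As $N(K)=L$, the strict inequality also shows that $Y\neq\emptyset$.

\medskip
Now let $X:=\Gamma Y$. Distinct images of $K$ are disjoint, so $X\cap K=Y$. Every component of $G-(S\cup X)$ is thus either a component of $G-S$ or an image of a component of $G[K]-Y$. In both cases it has at most $c$ neighbours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\Gamma$ act on $G$, and let $S$ be an invariant set of at most $c$ vertices. By induction on $|V(G)\sm S|$, we construct a tree-decomposition as in the theorem with a root that is fixed by $\Gamma$ and whose part includes $S$. The theorem is the case $S=\emptyset$.

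If $S=V(G)$, one part suffices. Otherwise take $X$ from Lemma~\ref{lem:split}, and give the root the part $S\cup X$. This has at most $c+k+1\leq 2c$ orbits.

From each orbit of components of $G-(S\cup X)$ choose one component $C$, and let $\Gamma_C$ be its stabiliser. Apply the induction hypothesis to $G[C\cup N(C)]$, the group $\Gamma_C$ and the set $N(C)$. For every coset $\gamma\Gamma_C$, take the image under $\gamma$ of the decomposition obtained, and join its root to the new root.

The result is $\Gamma$-invariant, because the decomposition for $C$ is $\Gamma_C$-invariant. The new adhesion sets are the images of the sets $N(C)$. Finally, a node of the decomposition for $C$ has the same stabiliser in $\Gamma$ as in $\Gamma_C$.
\end{proof}

\subsection{Gluing pieces along a frame}
We now reverse one step of this recursion, for cyclic groups.

A \emph{piece} is a pair $(H,\tau)$ of a boundaried graph $H$ and an automorphism $\tau$ of $H$ that maps the boundary onto itself. Its \emph{size} is $|I(H)|$, and its \emph{tree-width} is that of $H$. It is \emph{full} if $I(H)\neq\emptyset$ and every component of $H[I(H)]$ has the whole boundary as its neighbourhood.

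A \emph{frame} is a triple $F=(J,\theta,\Ncal)$ with the following properties.
\begin{itemize}
\item[(F1)] $(J,\theta)$ is a piece. There are $1\leq j\leq k+1$ and $\ell_1,\dots,\ell_j\geq1$ such that $I(J)=\{(h,r): h\in[j],\ r\in\mathbb Z/\ell_h\mathbb Z\}$ and $\theta(h,r)=(h,r+1)$.
\item[(F2)] $\Ncal$ is a $\theta$-invariant set of subsets of $V(J)$, each of size at most $c$.
\item[(F3)] The graph $J^*$ has tree-width at most $k$. Here $J^*$ is obtained from $J$ by adding, for every $M\in\Ncal$, a vertex $v_M$ with neighbourhood $M$.
\end{itemize}

The count of neighbourhoods in the next proof is a standard one; compare~\cite{kernels}.

\begin{lemma}\label{lem:frames}
There is a constant $g$ such that, in every frame, $\theta$ has at most $g$ orbits on $E(J)$ and at most $g$ orbits on $\Ncal$. The frames with at most $n$ interior vertices can be listed in time polynomial in $n$.
\end{lemma}

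\begin{proof}
There are at most $2c$ orbits on $V(J)$. Let $Y$ be a non-empty union of some of them, and let $O$ be a largest orbit in $Y$. Then $|Y|\leq 2c|O|$.

Start with $J[Y]$, and go through the sets $M\in\Ncal$ with $M\se Y$. Whenever $M$ is not a clique in the current graph, add one missing edge inside $M$. The final graph is a minor of $J^*$, since each new edge can be obtained from its own vertex $v_M$ by a contraction. Each $M$ has either created an edge or is a clique of this graph. So by Lemma~\ref{lem:basic}\,(ii), each of $E(J)$ and $\Ncal$ has at most $(k+2^k)|Y|$ non-empty members inside $Y$.

If such a member meets $O$, then its images cover $O$, and so its orbit has at least $|O|/c$ elements. Hence the members inside $Y$ that meet $O$ form at most $2c^2(k+2^k)$ orbits. Every non-empty member is of this kind when $Y$ is the union of the orbits that it meets. As there are fewer than $2^{2c}$ choices of $Y$, the first assertion follows.

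A frame is therefore determined by the permutation of its boundary, the numbers $\ell_h$, and at most $2g$ sets of at most $c$ vertices. We try all these possibilities, test (F1)--(F3), and remove repetitions.
\end{proof}

In every frame we fix, by some rule such as the lexicographic one, enumerated representatives $M_1,\dots,M_p$ of the orbits on $\Ncal$. Let $d_i$ be the length of the orbit of $M_i$. Pieces $(H_1,\tau_1),\dots,(H_p,\tau_p)$ \emph{fit} the frame if, for every $i$, the piece $(H_i,\tau_i)$ is full, its boundary has $|M_i|$ vertices, and $\tau_i$ permutes these as $\theta^{d_i}$ permutes $M_i$. We then identify the boundary of $H_i$ with $M_i$.

\begin{construction}\label{constr:glue}
Let pieces $(H_i,\tau_i)$ with disjoint interiors fit the frame $(J,\theta,\Ncal)$. For each $i\in[p]$ and $0\leq r<d_i$, add to $J$ a copy of $H_i$ with interior $I(H_i)\times\{r\}$, identifying each boundary vertex $y\in M_i$ of this copy with $\theta^r(y)$. Call the resulting graph $H$, and give it the boundary of $J$. Let $\tau$ agree with $\theta$ on $V(J)$, and for $v\in I(H_i)$ put
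\[
\tau(v,r):=\begin{cases}(v,r+1)&\text{if } r<d_i-1,\\ (\tau_i(v),0)&\text{if } r=d_i-1.\end{cases}
\]
Since $\tau_i$ agrees with $\theta^{d_i}$ on $M_i$, this is an automorphism of $H$. We call $(H,\tau)$ the \emph{glued piece}.
\end{construction}

\begin{remark}\label{rem:glue}
As the pieces $(H_i,\tau_i)$ are full, $\Ncal$ is the set of neighbourhoods of the components of $H-V(J)$. The components with neighbourhood $M_i$ together have the vertex set $I(H_i)\times\{0\}$, on which $\tau^{d_i}$ acts as $\tau_i$. The $\tau$-orbit of a vertex $(v,r)$ with $v\in I(H_i)$ is $\orb{\tau_i}\{v\}\times\{0,\dots,d_i-1\}$.
\end{remark}

\section{Proof of the main result}\label{sec:main}

Fix a CMSO sentence $\varphi$. Choose $q$ so large that the type of a marked graph $(H,U)$ determines
\begin{itemize}
\item whether $H$ satisfies $\varphi$;
\item whether $H$ has tree-width at most $k$;
\item whether every component of $H[I(H)]$ has the whole boundary as its neighbourhood;
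\item whether every component of $H[I(H)\sm U]$ has at most $c$ neighbours in $H$.
\end{itemize}

A \emph{seed} of a piece $(H,\tau)$ is a set $R$ of at most $k+1$ interior vertices from distinct $\tau$-orbits. Its \emph{type} is that of $(H,\orb{\tau}R)$. A seed is \emph{good} if it is non-empty and every component of $H[I(H)\sm\orb{\tau}R]$ has at most $c$ neighbours in $H$. Choosing a good seed plays a role similar to that of cycle pointing in~\cite{pointing}.

The \emph{signature} of a piece consists of its size, the permutation of its boundary $[s]$, and the numbers
\[
f(j,t):=\text{the number of seeds with $j$ elements and of type $t$}.
\]
There are boundedly many pairs $(j,t)$, and $f(j,t)\leq(n+1)^{k+1}$ for pieces of size at most $n$. So these pieces have only polynomially many signatures.

The signature $\sigma$ of a piece tells us the type of its empty seed. Hence it determines whether the piece is full, whether it has tree-width at most $k$, and whether its graph satisfies $\varphi$. It also determines the number $\nu(\sigma)$ of \emph{ordered} good seeds. Call $\sigma$ \emph{admissible} if it is the signature of a piece of positive size and tree-width at most $k$.

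\begin{remark}\label{rem:nu}
If $\sigma$ is admissible, then $\nu(\sigma)\geq1$. Indeed, apply Lemma~\ref{lem:split} with $S$ the boundary and $\Gamma$ the group generated by $\tau$, and pick one vertex from each orbit in $X$.
\end{remark}

\begin{lemma}\label{lem:signature}
The signature of a glued piece depends only on the frame $F$ and on the signatures $\sigma_1,\dots,\sigma_p$ of the pieces $(H_i,\tau_i)$. It can be computed from these in time polynomial in the size of the glued piece.
\end{lemma}

\begin{proof}
The size is $|I(J)|+\sum_i d_im_i$, where $m_i$ is the size in $\sigma_i$. The permutation of the boundary is given by $\theta$. It remains to find the numbers $f(j,t)$ from the corresponding numbers $f_i(j,t)$ in $\sigma_i$.

Given a seed $R$ of the glued piece, let $R_0:=R\cap I(J)$, and let $R_i$ be the set of all $v\in I(H_i)$ such that $(v,r)\in R$ for some $r$. By Remark~\ref{rem:glue}, $R_0$ is a seed of $(J,\theta)$, each $R_i$ is a seed of $(H_i,\tau_i)$, and $|R|=\sum_{i=0}^p|R_i|$. Conversely, any such seeds with at most $k+1$ elements in total come from exactly $\prod_{i=1}^p d_i^{|R_i|}$ seeds $R$. The set $\orb{\tau}R$ meets $I(J)$ in $\orb{\theta}R_0$, and it meets each of the $d_i$ copies of $I(H_i)$ in the copy of $\orb{\tau_i}R_i$.

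Once and for all, fix one marked graph of each type as its \emph{representative}. Let $t_i$ be the type of $R_i$. By Theorem~\ref{thm:courcelle}\,(ii), the type of $R$ does not change if we replace, one after another, all the copies of each $H_i$ by the representative of $t_i$. The resulting marked graph depends only on $F$, $R_0$ and $t_1,\dots,t_p$. We denote its type by $t_F(R_0,t_1,\dots,t_p)$.

This marked graph has polynomial size. It also has bounded tree-width: take a tree-decomposition of $J^*$ of width at most $k$, and in each part replace every $v_M$ by the interior of the representative attached at $M$. So its type can be computed by Theorem~\ref{thm:courcelle}\,(iii).

We conclude that
\[
f(j,t)=\sum\ \prod_{i=1}^p d_i^{\,j_i}f_i(j_i,t_i).
\]
The sum is over all seeds $R_0$ of $(J,\theta)$ and all pairs $(j_1,t_1),\dots,(j_p,t_p)$ with $f_i(j_i,t_i)>0$ such that $|R_0|+\sum_i j_i=j$ and $t_F(R_0,t_1,\dots,t_p)=t$. Since $p\leq g$, there are only polynomially many candidates.
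\end{proof}

A \emph{recipe} is a tuple $(F,\sigma_1,\dots,\sigma_p)$ of a frame and of admissible signatures whose pieces fit that frame. It is a recipe \emph{for} the signature given by Lemma~\ref{lem:signature}.

For an admissible signature $\sigma$ of size $m$, define its \emph{weight} $w(\sigma)$ by requiring that $m!\,w(\sigma)$ is the number of pieces with signature $\sigma$ and with a given $m$-set as their interior.

\begin{lemma}\label{lem:recurrence}
Every admissible signature $\sigma$ satisfies
\begin{equation}\label{eq:rec}
\nu(\sigma)\,w(\sigma)=\sum_{(F,\sigma_1,\dots,\sigma_p)}\ \prod_{i=1}^p w(\sigma_i),
\end{equation}
where the sum is over all recipes for $\sigma$.
\end{lemma}

\begin{proof}
Let $m$ be the size in $\sigma$, and fix an $m$-set $I$. Consider the triples $(H,\tau,x)$ in which $(H,\tau)$ is a piece with interior $I$ and signature $\sigma$, and $x=(x_1,\dots,x_j)$ is an ordered good seed of it. Their number is $m!\,w(\sigma)\nu(\sigma)$.

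Each triple determines a recipe, as follows. Let $J$ be the subgraph of $H$ induced by the boundary and $\orb{\tau}\{x_1,\dots,x_j\}$, with $\tau^r(x_h)$ renamed as $(h,r)$. Let $\theta$ be the restriction of $\tau$ to $J$. Let $\Ncal$ be the set of neighbourhoods of the components of $H-V(J)$. Then (F1) is clear, (F2) holds because $x$ is good, and (F3) holds because $J^*$ is a minor of $H$. So $F:=(J,\theta,\Ncal)$ is a frame.

Let $I_i$ be the union of the vertex sets of the components of $H-V(J)$ with neighbourhood $M_i$. Let $H_i$ have interior $I_i$, boundary $M_i$, and those edges of $H$ that meet $I_i$. Let $\tau_i$ be the restriction of $\tau^{d_i}$ to $H_i$. These pieces fit $F$, and they have tree-width at most $k$. The sets $\tau^r(I_i)$ with $i\in[p]$ and $0\leq r<d_i$ partition $V(H)\sm V(J)$. Renaming $\tau^r(v)$ as $(v,r)$ for $v\in I_i$ turns $(H,\tau)$ into the glued piece of Construction~\ref{constr:glue}. Thus $F$ and the signatures of the pieces $(H_i,\tau_i)$ form a recipe for $\sigma$.

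Now fix a recipe for $\sigma$. Let $m_i$ be the size in $\sigma_i$, and fix disjoint sets $I_i'$ with $|I_i'|=m_i$. For each $i$ choose a piece with interior $I_i'$ and signature $\sigma_i$. Glue these pieces along $F$, and rename the interior of the glued piece by a bijection onto $I$. This can be done in
\[
m!\prod_{i=1}^p m_i!\,w(\sigma_i)
\]
ways. Let $x_h$ be the image of the vertex $(h,0)$ of $J$. By Remark~\ref{rem:glue} and Lemma~\ref{lem:signature}, every choice gives a triple that determines our recipe.

Each such triple arises from exactly $\prod_i m_i!$ choices. Indeed, on $I(J)$ the bijection is forced by $x$ and $\tau$. It must map $I_i'\times\{0\}$ onto $I_i$, and may do so in any of $m_i!$ ways. These maps then determine both the chosen pieces and the rest of the bijection. Hence exactly $m!\prod_i w(\sigma_i)$ triples determine our recipe. Summing over the recipes and dividing by $m!$ gives~\eqref{eq:rec}.
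\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume that $n\geq1$. For $m=1,\dots,n$ in turn, we compute all admissible signatures of size $m$ and their weights.

Since a frame has a non-empty interior, a recipe for a signature of size $m$ involves only signatures of smaller size. (For $m=1$ we have $p=0$, and the product in~\eqref{eq:rec} is $1$.) By Lemma~\ref{lem:frames}, we can list all these recipes in polynomial time. For each of them we compute the resulting signature by Lemma~\ref{lem:signature}, and we discard it if its pieces have tree-width greater than $k$. By Remark~\ref{rem:nu} and Lemma~\ref{lem:recurrence}, every admissible signature of size $m$ is found in this way, and~\eqref{eq:rec} gives its weight.

The numbers $m!\,w(\sigma)$ are integers of size at most $m!\,2^{(m+c)^2}$. So all arithmetic is on rationals of polynomial length, and the computation takes polynomial time.

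The pieces with empty boundary and a given $n$-set as interior are just the pairs $(G,\tau)$ of a graph $G$ on that set and an automorphism $\tau$ of $G$. An isomorphism class of graphs contributes $n!/|\Aut(G)|$ graphs $G$, and hence exactly $n!$ such pairs. The number we seek is therefore
\begin{equation}\label{eq:total}
\sum_\sigma w(\sigma),
\end{equation}
summed over the admissible signatures that have size $n$ and empty boundary and whose graphs satisfy $\varphi$.

For sampling we combine the recursive method~\cite{NW} with the observation of Dixon and Wilf~\cite{DW} that it suffices to sample a uniform pair $(G,\tau)$. Choose a signature $\sigma$ in~\eqref{eq:total} with probability proportional to its weight. It remains to generate a uniformly random piece with a given admissible signature $\sigma$ and a given interior of size $m$.

To do so, choose a recipe for $\sigma$ with probability proportional to its term in~\eqref{eq:rec}. Generate pieces with the signatures $\sigma_i$ recursively and independently, glue them, and rename the interior by a uniformly random bijection. By the count in the proof of Lemma~\ref{lem:recurrence}, every triple $(H,\tau,x)$ is produced with probability $1/(m!\,w(\sigma)\nu(\sigma))$. All pieces with signature $\sigma$ have the same number of ordered good seeds, so $(H,\tau)$ is uniform.

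Each call creates at least one new vertex, so there are at most $n$ calls. Every random choice has rational probabilities of polynomial length, and can thus be made exactly with a fair coin in expected polynomial time.
\end{proof}

\begin{corollary}
Let $\mathcal G$ be a minor-closed class of graphs that does not contain all planar graphs. Then the unlabelled $n$-vertex graphs in $\mathcal G$ can be counted in polynomial time, and sampled uniformly in expected polynomial time. In particular, this holds for the class of all graphs of tree-width at most $k$.
\end{corollary}

\begin{proof}
The class $\mathcal G$ has bounded tree-width~\cite{GM5}. It has finitely many excluded minors~\cite{GM20}, so it is defined by a CMSO sentence. Apply Theorem~\ref{thm:count}.
\end{proof}

In Theorem~\ref{thm:structure}, the number of orbits in a part cannot be replaced by its number of vertices:

\begin{example}
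Let $G$ be a cycle, let $\Gamma$ be its group of rotations, and consider any $\Gamma$-invariant tree-decomposition. As $G$ is connected, the nodes with non-empty parts form a subtree, and the edges of this subtree have non-empty adhesion sets. Its centre is a node or an edge that is invariant under $\Gamma$. The corresponding part or adhesion set is non-empty and invariant, so it equals $V(G)$.
\end{example}

The restriction to separations of minimum order is essential for Lemma~\ref{lem:focus}:

\begin{example}
Let $k=1$, let $G$ be the complete binary tree of height $h\geq2$, and let $\mu$ be uniform. The separation that divides $G$ into two halves at the root is $1$-balanced. Adding a leaf to its separator gives a $2$-balanced separation. The separators of the images of this separation under $\Aut(G)$ cover the root and all the leaves. Deleting these vertices leaves two components, each with $2^{h-1}+1$ neighbours.
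\end{example}

\end{document}
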